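\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PF}{\mathrm{PF}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Total Positivity of the Rank on\\[4pt] Strongly Unimodal Sequences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 4mm
\noindent{\bf Abstract.}
Let $u(m,n)$ count the strongly unimodal sequences of weight $n$ and rank $m$. Zang proved that $\{u(m,n)\}_m$ is unimodal, as evidence for a log-concavity conjecture of Bringmann, Jennings-Shaffer, Mahlburg and Rhoades. Log-concavity is the order two case of two classical hierarchies, total positivity and the higher order Tur\'an inequalities. We determine, up to a constant factor, how far $\{u(m,n)\}_m$ reaches in each of them. For an absolute constant $c>0$, this sequence is totally positive of order $\lfloor c\sqrt n\rfloor$, and its Jensen polynomials of degree at most $c\sqrt n$ are real-rooted at every shift. Both statements fail when $c$ is replaced by a large constant. The proof rests on a general criterion for total positivity of order proportional to the length of a sequence. We also show that the rank and the crank of ordinary partitions, recently proved to be log-concave, leave both hierarchies at order three for all large $n$.

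\section{Introduction}

A finite sequence of positive integers is \emph{strongly unimodal} if it increases strictly up to its largest term and decreases strictly afterwards. Its \emph{weight} is the sum of its terms. Its \emph{rank} is the number of terms to the right of the largest one minus the number of terms to the left. Andrews \cite{Andrews-2013} enumerated these sequences by means of mock theta functions. Write $u(m,n)$ for the number of them with weight $n$ and rank $m$. The generating function
\[
\sum_{n\ge 1}\sum_{m\in\mathbb Z}u(m,n)z^mq^n=\sum_{r\ge0}(-zq;q)_r(-q/z;q)_r\,q^{r+1},
\qquad (a;q)_r=\prod_{i=0}^{r-1}(1-aq^i),
\]
was related to mock and quantum modular forms by Bryson, Ono, Pitman and Rhoades \cite{BOPR}.

This paper concerns the shape of $\{u(m,n)\}_m$ for fixed $n$. Let $h=h(n)$ be the largest integer with $\binom{h+2}{2}\le n$, so that $h\le\sqrt{2n}$ and $h\sim\sqrt{2n}$. Reversal of sequences gives $u(-m,n)=u(m,n)$. A sequence of rank $m\ge0$ has at least $m+1$ distinct terms, and $(n-\binom{m+1}{2},m,\dots,1)$ has rank $m$ when $0\le m\le h$. Hence $u(m,n)>0$ exactly when $|m|\le h$. Bringmann, Jennings-Shaffer, Mahlburg and Rhoades \cite{BJMR} proposed the following conjecture, which we state on this range.

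\begin{conj}[\cite{BJMR}]\label{conj-lc}
For $n\ge7$ and $|m|\le h$, we have $u(m,n)^2>u(m-1,n)u(m+1,n)$.
\end{conj}

They confirmed the inequality for each fixed $m$ as $n\to\infty$. Zang \cite{Zang} interpreted $u(m,n)$ in terms of ordinary partitions and obtained unimodality by constructing injections.

\begin{thm}[\cite{Zang}]\label{thm-zang}
For $n\ge 6$ and $0\le m\le h$, we have $u(m,n)>u(m+1,n)$.
\end{thm}

There are two standard ways to go beyond log-concavity. A sequence $\{a_j\}_{j\in\mathbb Z}$ is \emph{totally positive of order $r$}, or $\PF_r$, if all minors of order at most $r$ of the Toeplitz matrix $(a_{i-j})$ are nonnegative. For a finite positive sequence, extended by zeros, $\PF_2$ means log-concavity. By the theorem of Aissen, Schoenberg and Whitney \cite{ASW}, such a sequence is $\PF_r$ for all $r$ exactly when $\sum a_jz^j$ is real-rooted. Our main result locates $\{u(m,n)\}_m$ between these two extremes.

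\begin{thm}\label{thm-main}
There is an absolute constant $c>0$ such that, for every $n\ge1$,
\begin{equation}\label{eq-main}
\det\big(u(m+i-j,n)\big)_{1\le i,j\le k}>0\qquad\text{for all } |m|\le h \text{ and } 1\le k\le c\sqrt n,
\end{equation}
and $\{u(m,n)\}_m$ is $\PF_r$ for all $r\le c\sqrt n$. If $n$ is sufficiently large, then $\{u(m,n)\}_m$ is not $\PF_r$ for any $r\ge4\sqrt n$.
\end{thm}

Thus the order of total positivity is comparable to the length $2h+1$ of the sequence, although the generating polynomial has nonreal zeros. The inequality in Conjecture \ref{conj-lc} is the case $k=2$ of \eqref{eq-main}. We do not compute $c$, so the theorem gives no information for small $n$.

The second hierarchy is defined by the Jensen polynomials
\[
J_n^{d,m}(z)=\sum_{i=0}^d\binom di u(m+i,n)z^i .
\]
The Tur\'an inequalities of order $d$ say that these polynomials have only real zeros, and $d=2$ again means log-concavity. For the partition function $p(n)$, Chen, Jia and Wang \cite{CJW} settled the case $d=3$, and Griffin, Ono, Rolen and Zagier \cite{GORZ} treated every fixed $d$ for large $n$. Banerjee, Bringmann and Rolen \cite{BBR} give a general framework for such inequalities and for Toeplitz determinants. These results concern the variable $n$. The next theorem concerns the variable $m$, and it is uniform in both the shift and the degree.

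\begin{thm}\label{thm-jensen}
There are absolute constants $c,C>0$ with the following properties. If $d\le c\sqrt n$, then every nonzero polynomial $J_n^{d,m}$, $m\in\mathbb Z$, has only real zeros. If $n$ is sufficiently large and $d\ge C\sqrt n$, then $J_n^{d,-\lfloor d/2\rfloor}$ has a nonreal zero.
\end{thm}

Put $\Delta f(j)=f(j+1)-f(j)$. Unimodality says that the first difference of $\{u(m,n)\}_m$ changes sign once, zeros being ignored. This extends as follows.

\begin{cor}\label{cor-sign}
There is an absolute constant $c>0$ such that, for $1\le r\le c\sqrt n$, the $r$th difference of $\{u(m,n)\}_{m\in\mathbb Z}$ changes sign exactly $r$ times.
\end{cor}

The familiar sufficient conditions for $\PF_r$ do not apply here. Schoenberg's condition \cite{Schoenberg} requires all zeros of $\sum a_jz^j$ to lie in a narrow sector about the negative axis, and Lemma \ref{lem-zero} rules this out. The condition of Katkova and Vishnyakova \cite{KV} requires $a_j^2/(a_{j-1}a_{j+1})$ to be at least $2$ when $r\ge3$, whereas for $u(m,n)$ this ratio tends to $1$ near $m=0$. Asymptotic methods have been applied to the Toeplitz minors of the coefficients of Riemann's $\xi$-function. Katkova \cite{Katkova} handled each fixed order, and Michalowski \cite{Michalowski} reached orders proportional to the cube root of the index. We use the following general criterion, which reaches linear order and remains valid up to both ends of a finite sequence.

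\begin{thm}\label{thm-crit}
Let $K\ge2$ and $0<\gamma\le1$. There is a constant $c=c(K,\gamma)>0$ with the following property. Let $a_0,\dots,a_\ell$ be positive numbers, let $a_j=0$ for all other $j$, and put
\[
v(j)=\log\frac{a_j^2}{a_{j-1}a_{j+1}},\qquad \rho_j=\min\{j,\ell-j\}\qquad(1\le j\le \ell-1).
\]
Suppose that for every $1\le j\le\ell-1$,
\begin{itemize}
\item[(1)] $v(j)\ge K^{-1}\ell^{\gamma}\rho_j^{-1-\gamma}$;
\item[(2)] $|\Delta^sv(i)|\le s!\,(K/\rho_j)^s\,v(j)$ whenever $j-\rho_j/K\le i<i+s\le j+\rho_j/K$.
\end{itemize}
Then $\det(a_{j+i-i'})_{1\le i,i'\le k}>0$ for $0\le j\le\ell$ and $1\le k\le c\ell$, and $\{a_j\}$ is $\PF_r$ for all $r\le c\ell$.
\end{thm}

To prove this, we read the Desnanot--Jacobi identity as an evolution equation in which the order $k$ is the time. Condition (2) is a discrete form of analyticity of the initial data. We control the evolution by adapting the proof of the Cauchy--Kovalevskaya theorem in a scale of Banach spaces, due to Nirenberg \cite{Nirenberg} and Nishida \cite{Nishida}.

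It is natural to compare $u(m,n)$ with the numbers $N(m,n)$ and $M(m,n)$ of partitions of $n$ with rank $m$ and with crank $m$. Apart from a bounded number of terms at each end, these sequences are log-concave in $m$. Zhou \cite{Zhou} showed this for large $n$, and Mao and Shi \cite{MS} and Mao, Shi and Zhu \cite{MSZ} recently proved the corresponding conjectures of Ji and Zang. In contrast with Theorems \ref{thm-main} and \ref{thm-jensen}, their results cannot be raised even to order three.

\begin{thm}\label{thm-dyson}
Let $n$ be sufficiently large and let $m=\big\lfloor\frac{\sqrt{6n}}{\pi}\log\frac{\sqrt{6n}}{\pi}\big\rfloor$. Then
\[
\det\big(N(m+i-j,n)\big)_{1\le i,j\le3}<0,
\]
and $\sum_{i=0}^3\binom3iN(m+i,n)z^i$ has a nonreal zero. The same holds with $M$ in place of $N$.
\end{thm}

The rest of the paper is arranged as follows. Section \ref{sec-crit} proves Theorem \ref{thm-crit}. In Section \ref{sec-u}, we approximate $\log u(m,n)$ by holomorphic functions of $m$ with exponentially small error, and deduce Theorem \ref{thm-main}. Section \ref{sec-turan} passes from total positivity to Theorem \ref{thm-jensen} and Corollary \ref{cor-sign}. Theorem \ref{thm-dyson} is proved in Section \ref{sec-dyson}, and Section \ref{sec-end} poses an open problem.

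\section{A criterion for total positivity}\label{sec-crit}

The aim of this section is Theorem \ref{thm-crit}. We first reduce total positivity to the positivity of consecutive minors and derive a recurrence for their logarithms. We then introduce a family of norms and prove two estimates, Lemma \ref{lem-G} and Lemma \ref{lem-sum}. The theorem follows by induction on the order.

In this section $[i,i']$ denotes an interval of integers. Put $D_0(j)=1$ and
\[
D_k(j)=\det(a_{j+i-i'})_{1\le i,i'\le k}.
\]
For $k\ge1$ we have $D_k(j)=0$ when $j\notin[0,\ell]$. The following lemma is a standard variant of Fekete's criterion. That criterion states that if all minors of order at most $r$ with consecutive rows and consecutive columns of a matrix are positive, then all its minors of order at most $r$ are positive; see \cite[Chapter 2]{Karlin}.

\begin{lem}\label{lem-fekete}
If $D_k(j)>0$ for $0\le j\le\ell$ and $1\le k\le r$, then $\{a_j\}$ is $\PF_r$.
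\end{lem}

\begin{proof}
Replace $a_{\ell+1}=0$ by a small $\varepsilon>0$. Then $D_k(\ell+1)=\varepsilon^k$, and the minors in the hypothesis stay positive by continuity. So the hypothesis survives when the sequence is lengthened on the right, and likewise on the left. Fix a finite block of $(a_{i-j})$. After finitely many such steps, with arbitrarily small new terms, all consecutive minors of order at most $r$ in this block are positive. Apply Fekete's criterion and let the new terms tend to zero.
\end{proof}

The Desnanot--Jacobi identity gives
\begin{equation}\label{eq-DJ}
D_{k+1}(j)D_{k-1}(j)=D_k(j)^2-D_k(j-1)D_k(j+1).
\end{equation}
For example, for $n=20$ it yields the following values of the determinant in \eqref{eq-main}.
\[
\begin{array}{c|rrrrr}
|m|&0&1&2&3&4\\ \hline
k=1&183&153&90&34&7\\
k=2&10080&6939&2898&526&49\\
k=3&292113&123777&52761&3961&343
\end{array}
\]
The value for $k=4$ and $m=1$ is $-13176$. Hence $\{u(m,20)\}_m$ is $\PF_3$ but not $\PF_4$.

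Suppose that $D_0,\dots,D_k$ are positive on $[0,\ell]$. For $1\le j\le\ell-1$ define
\[
v_\nu(j)=\log\frac{D_\nu(j)^2}{D_\nu(j-1)D_\nu(j+1)}\qquad(0\le\nu\le k),
\]
so that $v_0=0$ and $v_1=v$. For $1\le\nu<k$ we have $v_\nu>0$ by \eqref{eq-DJ}, and we set
\[
G_\nu(j)=\Phi(v_\nu(j)),\qquad G_\nu(0)=G_\nu(\ell)=0,\qquad\text{where }\Phi(x)=-\log(1-e^{-x}).
\]
Then \eqref{eq-DJ} reads $\log D_{\nu+1}-2\log D_\nu+\log D_{\nu-1}=-G_\nu$ on $[0,\ell]$. Taking second differences in $j$, we get $v_{\nu+1}(j)-2v_\nu(j)+v_{\nu-1}(j)=\Delta^2G_\nu(j-1)$. Summing twice over $\nu$ gives
\begin{equation}\label{eq-evol}
v_k(j)-kv(j)=\sum_{\nu=1}^{k-1}(k-\nu)\,\Delta^2G_\nu(j-1)\qquad(1\le j\le\ell-1).
\end{equation}

We shall show that the right side of \eqref{eq-evol} stays small compared with $kv(j)$. Each use of \eqref{eq-evol} costs two differences, so differences of all orders have to be estimated together. From now on we assume the hypotheses of Theorem \ref{thm-crit}, and all implied constants in this section depend only on $K$ and $\gamma$. For $1\le j\le \ell-1$, set
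\[
B=224K,\qquad \mu_j=K^{-1}\ell^\gamma\rho_j^{-1-\gamma},\qquad w_j=\lfloor\rho_j/B\rfloor,\qquad I_j=[j-w_j,j+w_j]\subseteq[1,\ell-1].
\]
We use the weights $W_s(x)=s!\,x^s/(s+1)^2$, familiar from the method of majorants \cite{Lax}. For $b>0$ and a function $f$ on $I_j$, define
\[
\|f\|_{j,b}=7\max\left\{\frac{|\Delta^sf(i)|}{W_s(b/\rho_j)}\;:\;s\ge0,\ [i,i+s]\subseteq I_j\right\}.
\]
The Leibniz rule $\Delta^s(fg)(i)=\sum_{p=0}^s\binom sp\Delta^pf(i)\,\Delta^{s-p}g(i+p)$ and the inequality
\[
\sum_{p=0}^s\frac{(s+2)^2}{(p+1)^2(s-p+1)^2}=\sum_{p=0}^s\left(\frac1{p+1}+\frac1{s-p+1}\right)^2\le\frac{2\pi^2}{3}<7
\]
show that
\begin{equation}\label{eq-alg}
\|fg\|_{j,b}\le\|f\|_{j,b}\,\|g\|_{j,b}.
\end{equation}
Condition (2) with $s=1$ gives $|v(i)-v(j)|\le (K/B)v(j)$ on $I_j$. Also $(s+1)^2(K/B)^s\le4K/B$ for $s\ge1$. Hence condition (2) implies
\begin{equation}\label{eq-init}
\|v-v(j)\|_{j,b}\le\frac{28K}{B}\,v(j)=\frac{v(j)}8\qquad(b\ge B).
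\end{equation}

The next lemma estimates the nonlinear term. It is essential that its conclusion holds on an interval slightly larger than $I_j$, with the same value of $b$.

\begin{lem}\label{lem-G}
Let $\nu\ge1$ and $B\le b\le3B$. Let $f$ be a real function on $[1,\ell-1]$ such that $\|f-\nu v\|_{j,b}\le\nu v(j)/8$ for all $j$. Then $f>0$. Put $G=\Phi\circ f$ and $G(0)=G(\ell)=0$. There is a constant $C_1=C_1(K)$ such that
\begin{equation}\label{eq-G}
|\Delta^sG(i)|\le C_1e^{-\nu\mu_j/18}\,W_s(b/\rho_j)
\end{equation}
whenever $1\le j\le\ell-1$, $s\ge1$ and $[i,i+s]\subseteq[j-w_j-1,j+w_j+1]$.
\end{lem}

\begin{proof}
The term $s=0$ in the norm gives $f(j)\ge\nu v(j)/2\ge\nu\mu_j/2>0$ for all $j$.

Fix $j$ and put $x=\nu v(j)$. By \eqref{eq-init}, $\|f-x\|_{j,b}\le x/4$. The function $\Phi$ is holomorphic for $\Re z>0$, with $|\Phi'(z)|\le1/(e^{\Re z}-1)$. Therefore
\[
|\Phi(z)-\Phi(x)|\le\frac{x/2}{e^{x/2}-1}\le e^{-x/4}\qquad(|z-x|\le x/2).
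\]
For $p\ge1$, the $p$th Taylor coefficient of $\Phi$ at $x$ is thus at most $e^{-x/4}(2/x)^p$ in absolute value. By \eqref{eq-alg}, $\|G-\Phi(x)\|_{j,b}\le e^{-x/4}\sum_{p\ge1}2^{-p}=e^{-x/4}$. So for every $j$,
\begin{equation}\label{eq-G0}
|\Delta^sG(i)|\le e^{-\nu\mu_j/4}\,W_s(b/\rho_j)\qquad(s\ge1,\ [i,i+s]\subseteq I_j).
\end{equation}
To enlarge the interval, write $w=w_j$ and consider two cases.

Case 1: $w\ge2$. Here $\rho_j\ge2B$. For $j'=j\pm2$ we have $|\rho_{j'}-\rho_j|\le2$, whence
\[
w_{j'}\ge w-1,\qquad\mu_{j'}\ge\mu_j/2,\qquad(\rho_j/\rho_{j'})^s\le e^{8/B}<2\quad(0\le s\le2w).
\]
If $1\le s\le2w-2$, then each interval $[i,i+s]\subseteq[j-w-1,j+w+1]$ lies in one of $I_{j-2}$, $I_j$ and $I_{j+2}$. Thus \eqref{eq-G0} gives $|\Delta^sG(i)|\le2e^{-\nu\mu_j/8}W_s(b/\rho_j)$.

If $2w-2<s\le2w+2$, then $|\Delta^sG(i)|$ is at most $16$ times the largest absolute value of a difference of order $2w-2$ in the enlarged interval. For $p\ge2w-2$ we have $p+1\ge w+1>\rho_j/B$, so that $W_{p+1}(b/\rho_j)\ge\frac12W_p(b/\rho_j)$. Hence $W_{2w-2}(b/\rho_j)\le16W_s(b/\rho_j)$, and \eqref{eq-G} holds in this case with $C_1=512$.

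Case 2: $w\le1$. Here $\rho_j<2B$ and $s\le4$, so both $\mu_j$ and $W_s(b/\rho_j)$ are bounded below in terms of $K$. If $1\le i\le\ell-1$ and $|i-j|\le2$, then $\rho_i\le3\rho_j$, so $f(i)\ge\nu\mu_i/2\ge\nu\mu_j/18$. It follows that
\[
0\le G(i)\le\frac{1}{e^{\nu\mu_j/18}-1}\ll e^{-\nu\mu_j/18}.
\]
This bound is also true for $i=0$ and $i=\ell$, and \eqref{eq-G} follows.
\end{proof}

The loss of two differences will be paid for by letting $b$ grow with the order. The appropriate measure of time is
\[
t_k=(k/\ell)^\alpha,\qquad\text{where }\alpha=\frac{\gamma}{1+\gamma}\in\left(0,\tfrac12\right].
\]

\begin{lem}\label{lem-sum}
There is a constant $C_2=C_2(K,\gamma)$ such that for all $\lambda>0$, $k\ge1$, $s\ge0$ and $1\le j\le\ell-1$,
\[
\frac{(s+2)^2}{\rho_j^2}\sum_{\nu=1}^{k-1}(k-\nu)\,e^{-\nu\mu_j/18}\,e^{-\lambda s(t_k-t_\nu)}\le C_2\,k\mu_j\,(t_k^2+\lambda^{-2}).
\]
\end{lem}

\begin{proof}
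We have $\rho_j^{-1}=(K\mu_j)^{1-\alpha}\ell^{-\alpha}$, and $x^{1-2\alpha}e^{-x/18}$ is bounded for $x>0$. Hence
\[
\frac{e^{-\nu\mu_j/18}}{\rho_j^2\mu_j}\ll\nu^{2\alpha-1}\ell^{-2\alpha}=\frac{t_k^2}{k}\left(\frac\nu k\right)^{2\alpha-1}.
\]
By concavity, $t_k-t_\nu\ge\alpha t_k(1-\nu/k)$. With $y=\alpha\lambda st_k$, the quantity to be estimated is therefore $\ll k\mu_j(s+2)^2t_k^2S$, where
\[
S=\frac1k\sum_{\nu=1}^{k-1}\left(\frac\nu k\right)^{2\alpha-1}\left(1-\frac\nu k\right)e^{-y(1-\nu/k)}.
\]
Since $S\le\int_0^1x^{2\alpha-1}dx=1/(2\alpha)$, the case $s=0$ is settled. For $s\ge1$, we separate the terms with $\nu\le k/2$ from the others and use $\sum_{i\ge1}ie^{-ix}\le x^{-2}$. This gives
\[
S\le\frac{e^{-y/2}}{2\alpha}+\frac2{k^2}\sum_{i\ge1}ie^{-iy/k}\ll y^{-2}.
\]
Finally, $(s+2)^2t_k^2y^{-2}\le9(\alpha\lambda)^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-crit}]
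Choose $\lambda>1$ with $\lambda^2\ge1008B^2C_1C_2$, and put
\[
c=\lambda^{-1/\alpha},\qquad b_k=Be^{\lambda t_k}.
\]
For $k\le c\ell$ we have $\lambda t_k\le1$, so $B\le b_k\le3B$. We prove by induction on $k$, for $1\le k\le c\ell$, that $D_k>0$ on $[0,\ell]$ and
\begin{equation}\label{eq-ind}
\|v_k-kv\|_{j,b_k}\le kv(j)/8\qquad(1\le j\le\ell-1).
\end{equation}

Both claims are trivial for $k=1$. Let $k\ge2$ and assume them for all $1\le\nu<k$. Lemma \ref{lem-G} gives $v_{k-1}>0$, so $D_k>0$ on $[0,\ell]$ by \eqref{eq-DJ}. Thus \eqref{eq-evol} is available. For $[i,i+s]\subseteq I_j$, it combines with Lemma \ref{lem-G} to give
\[
|\Delta^s(v_k-kv)(i)|\le C_1\sum_{\nu=1}^{k-1}(k-\nu)\,e^{-\nu\mu_j/18}\,W_{s+2}(b_\nu/\rho_j).
\]
By the definition of the weights,
\[
\frac{W_{s+2}(b_\nu/\rho_j)}{W_s(b_k/\rho_j)}\le\frac{9B^2(s+2)^2}{\rho_j^2}\,e^{-\lambda s(t_k-t_\nu)}.
\]
Lemma \ref{lem-sum} now yields
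\[
\|v_k-kv\|_{j,b_k}\le63B^2C_1C_2\,k\mu_j\,(t_k^2+\lambda^{-2})\le\frac{126B^2C_1C_2}{\lambda^2}\,kv(j)\le\frac{kv(j)}8 .
\]
This proves \eqref{eq-ind} and completes the induction. The assertion on $\PF_r$ follows from Lemma \ref{lem-fekete}.
\end{proof}

\section{The total positivity of $u(m,n)$}\label{sec-u}

We now turn to Theorem \ref{thm-main}. Condition (2) of Theorem \ref{thm-crit} involves differences of order comparable to $\sqrt n$, so an asymptotic series for $u(m,n)$ is not precise enough. Lemma \ref{lem-A} and Lemma \ref{lem-H} give a holomorphic approximation with exponentially small error. Lemma \ref{lem-check} then verifies the criterion, and Lemma \ref{lem-zero} produces the zeros that limit the order. All implied constants in this section are absolute, and all error terms are uniform.

Let $P(q)=1/(q;q)_\infty$. For $m\in\mathbb Z$, define $V_m(q)$ by $\sum_nu(m,n)q^n=P(q)V_m(q)$, so that $V_{-m}=V_m$. By \cite[Theorem 1.1]{BJMR}, for $m\ge0$,
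\begin{align}
V_m(q)&=\sum_{k\ge1}(-1)^{k-1}q^{\binom{m+k+1}{2}}\,\frac{1-q^{k(m+k)}}{1-q^{m+k}}\label{eq-V1}\\
&=q^{(m+1)(m+2)/2}\sum_{k\ge1}(-1)^{k-1}\sum_{p=0}^{k-1}q^{(k-1+p)m+\binom{k+1}{2}-1+pk}.\label{eq-V2}
\end{align}
We first continue $V_m$ to complex $m$. The continuation has to respect the symmetry $V_{-m}=V_m$ near $m=0$. For this we convert the alternating sum into a contour integral, a classical device that was applied to the rank and the crank in \cite{MS,MSZ}. Put
\[
g(w)=\frac1{(1+e^{-w})(1+e^{-2w})}.
\]

\begin{lem}\label{lem-A}
Let $m\ge0$ be an integer and let $\beta>0$ be small. On the set
\[
|z-m|\le\frac1{100\beta},\qquad|t-\beta|\le\frac{\beta}{100},
\]
the function $g(tz)$ has a uniformly bounded holomorphic logarithm, real for real $z$ and $t$. Moreover, there is a holomorphic function $A(z,t)$ on this set, with $A(\bar z,\bar t)=\overline{A(z,t)}$, such that as $\beta\to0$,
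\begin{align}
A(z,t)&=g(tz)+o(1),\label{eq-A1}\\
e^{t(j+1)(j+2)/2}\,V_j(e^{-t})&=A(j,t)+O(e^{-1/\beta})\label{eq-A2}
\end{align}
for all integers $j$ with $|j-m|\le1/(100\beta)$.
\end{lem}

\begin{proof}
Put $w=tz$, so that $|w-\beta m|\le(\beta m+2)/100$. If $\beta m>1$, then $\Re w\ge0.97$. If $\beta m\le1$, then $|w|\le1.03$ and $|\Im w|\le0.03$. In both cases $1+e^{-w}$ and $1+e^{-2w}$ lie in a fixed compact subset of the right half-plane, which proves the first assertion.

Case 1: $\beta m>1$. All the integers $j$ in question are positive. Define
\[
A(z,t)=\sum_{k\ge1}(-1)^{k-1}\sum_{p=0}^{k-1}e^{-(k-1+p)w}\,e^{-t\left(\binom{k+1}{2}-1+pk\right)}.
\]
By \eqref{eq-V2}, the relation \eqref{eq-A2} holds without error. The last exponential is $1+O(\beta k^2)$, and $\Re w\ge 0.97$. Hence
\[
A(z,t)=\sum_{k\ge1}(-1)^{k-1}e^{-(k-1)w}\,\frac{1-e^{-kw}}{1-e^{-w}}+O(\beta)=g(w)+O(\beta).
\]

Case 2: $\beta m\le1$. With $\sigma=t(z+\xi)$, define
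\begin{equation}\label{eq-f}
f(z,\xi)=\frac{e^{-w\xi-t\xi^2/2}(1-e^{-\xi\sigma})}{2\sinh(\sigma/2)}
=\frac{\sigma\,\xi}{2\sinh(\sigma/2)}\int_0^1e^{-(1+\theta)w\xi-(\frac12+\theta)t\xi^2}\,d\theta .
\end{equation}
Then \eqref{eq-V1} says that $e^{tj^2/2}V_j(e^{-t})=\sum_{k\ge1}(-1)^{k-1}f(j,k)$ for $j\ge0$.

Consider the half-strip $\xi=x+iy$, where $x\ge0$ and $|y|\le1/\beta$. There $\sigma$ is within distance $2.1$ of the ray $t\cdot[0,\infty)$, so $\sigma/\sinh(\sigma/2)$ is holomorphic and bounded. Also $\Re(t\xi^2)\ge0.98\beta x^2-1.02\beta y^2$. If $z\ge0$ or $x=0$, then $\Re(w\xi)\ge-0.03|y|$, and \eqref{eq-f} gives
\begin{equation}\label{eq-fb}
|f(z,\xi)|\ll|\xi|\exp\left(1.6|y|-0.49\beta x^2\right).
\end{equation}
For $j\ge0$, we integrate $f(j,\xi)/\sin\pi\xi$ around the half-strip, cut off at a large half-integer value of $x$. The singularity at $\xi=0$ is removable. By \eqref{eq-fb}, the right side contributes nothing in the limit, and the horizontal sides contribute $O(e^{-1/\beta})$. The residue theorem gives
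\begin{equation}\label{eq-E}
e^{tj^2/2}V_j(e^{-t})=E(j,t)+O(e^{-1/\beta}),\qquad E(z,t)=\frac1{2i}\int_{-i/\beta}^{i/\beta}\frac{f(z,\xi)}{\sin\pi\xi}\,d\xi .
\end{equation}
Since $f(-z,-\xi)=-f(z,\xi)$, the function $E$ is even in $z$. If a negative integer $j$ lies in our disc, then so does $-j$. Hence \eqref{eq-E} holds for negative $j$ as well.

Set $A(z,t)=e^{t(3z/2+1)}E(z,t)$. This function is holomorphic, commutes with conjugation, and satisfies \eqref{eq-A2}. By \eqref{eq-fb}, the integrand in \eqref{eq-E} is $O(e^{-|y|})$. On bounded ranges of $y$, the effect of replacing $t$ by $0$ in \eqref{eq-f}, with $w$ fixed and $\sigma=w+t\xi$, tends to zero uniformly in $w$. Therefore $E(z,t)$ differs by $o(1)$ from
\[
\frac1{4\sinh(w/2)}\int_{-\infty}^{\infty}\frac{\sin2wy-\sin wy}{\sinh\pi y}\,dy
=\frac{\tanh w-\tanh(w/2)}{4\sinh(w/2)}=e^{-3w/2}g(w).
\]
This proves \eqref{eq-A1}.
\end{proof}

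For the rest of the section, let $n$ be large and put
\[
X(z)=n-\frac{(z+1)(z+2)}2,\qquad\psi(z)=\pi\sqrt{2X(z)/3}.
\]
Given an integer $0\le m\le h-1$, write $\rho=h-m$ and $\beta=\pi/\sqrt{6X(m)}$. We have $0\le X(h)\le h+1$ and $X(m)=X(h)+\rho(h+m+3)/2$. Consequently
\begin{equation}\label{eq-size}
h\rho/2\le X(m)\le4h\rho,\qquad\beta\asymp(h\rho)^{-1/2},\qquad\beta\rho\le2 .
\end{equation}
In particular $\beta\to0$ as $n\to\infty$, uniformly in $m$. The proof of the next lemma follows Wright's circle method, as used in \cite{BJMR} for fixed $m$, but with a complex rank.

\begin{lem}\label{lem-H}
There are absolute constants $0<\eta<1$ and $c_0>0$ such that the following holds for large $n$ and $0\le m\le h-1$. On the disc $|z-m|\le\eta\rho$ there is a holomorphic function $H$, real for real $z$, such that
\begin{align}
H(z)&=\psi(z)-\log X(m)+O(1),\label{eq-H1}\\
\log u(j,n)&=H(j)+O(e^{-c_0/\beta})\label{eq-H2}
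\end{align}
for all integers $j$ in the disc.
\end{lem}

\begin{proof}
Put $\Lambda=\pi^2/(6\beta)=\beta X(m)$ and $\delta=1/200$. On the disc, \eqref{eq-size} gives $|z-m|\le2\eta/\beta$ and $|X(z)/X(m)-1|\le4\eta$. Thus $\omega=\sqrt{X(z)/X(m)}$ satisfies $|\omega-1|\le4\eta$. For small $\eta$ we may use Lemma \ref{lem-A} to define
\[
F(z)=\frac1{2\pi i}\int_{\beta(1-i\delta)}^{\beta(1+i\delta)}P(e^{-t})A(z,t)\,e^{tX(z)}\,dt .
\]
This function is holomorphic, and it is real for real $z$.

We first evaluate $F$. The transformation law of the Dedekind eta function gives $P(e^{-t})=\sqrt{t/(2\pi)}\,e^{\pi^2/(6t)}(1+O(\beta))$ for $|t-\beta|\le\beta/100$. With $t=\beta\tau$, we obtain
\[
F(z)=\frac1i\left(\frac\beta{2\pi}\right)^{3/2}\int_{1-i\delta}^{1+i\delta}\big(\sqrt\tau\,g(\beta z\tau)+o(1)\big)\,e^{\Lambda(1/\tau+\omega^2\tau)}\,d\tau .
\]
Move the path to $\tau=(1+iy)/\omega$, $|y|\le\delta$, joined to the old endpoints by two segments of length $O(\eta)$. On these two segments,
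\[
\Re(1/\tau+\omega^2\tau-2\omega)=-\frac{\delta^2}{1+\delta^2}+O(\eta)\le-\frac{\delta^2}2
\]
if $\eta$ is small. On the new path,
\[
\frac1\tau+\omega^2\tau=2\omega-\frac{\omega y^2}{1+iy},\qquad\Re\frac{\omega}{1+iy}\ge\frac12 .
\]
The function $\sqrt\tau\,g(\beta z\tau)$ is holomorphic and bounded for $|\tau-1|\le1/100$, so it is uniformly Lipschitz on the new path. We substitute $y=x/\sqrt\Lambda$, use the majorant $e^{-x^2/2}$, and note that $2\Lambda\omega=\psi(z)$. The result is
\begin{equation}\label{eq-F}
F(z)=\frac{g(\beta z/\omega)}{4\sqrt3\,X(z)}\,e^{\psi(z)}\,(1+o(1)).
\end{equation}
Thus $F$ has no zeros in the disc, and $H=\log F$ is real for real $z$ and satisfies \eqref{eq-H1}.

Next let $j$ be an integer in the disc, and take $z=j$ in the definition of $\omega$. By Cauchy's formula,
\[
u(j,n)=\frac1{2\pi i}\int_{\beta-i\pi}^{\beta+i\pi}P(e^{-t})\,e^{t(j+1)(j+2)/2}V_j(e^{-t})\,e^{tX(j)}\,dt .
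\]
On the whole path we have $|P(e^{-t})|\le P(e^{-\beta})\le e^{\Lambda}$ and $|e^{tX(j)}|=e^{\Lambda\omega^2}$. By \eqref{eq-V2} applied to $|j|$,
\[
\big|e^{t(j+1)(j+2)/2}V_j(e^{-t})\big|\le\sum_{k\ge1}k\,e^{-\beta\left(\binom{k+1}2-1\right)}\ll\beta^{-1}.
\]
If $\delta\beta\le|\Im t|\le\pi$ and $q=e^{-t}$, then $|1-q|\ge(1+o(1))\beta\sqrt{1+\delta^2}$. Hence
\[
\log|P(q)|\le\sum_{k\ge1}\frac{|q|^k}{k|1-q^k|}\le\log P(|q|)-\frac{|q|}{1-|q|}+\frac{|q|}{|1-q|}\le(1-c_1)\Lambda,
\]
where $0<c_1<1/2$ is absolute and independent of $\eta$. For $|\Im t|\le\delta\beta$ we use \eqref{eq-A2}. Altogether,
\[
u(j,n)-F(j)\ll\beta^{-1}e^{\Lambda(1+\omega^2-c_1)}.
\]
Dividing by \eqref{eq-F}, we find that $u(j,n)/F(j)-1\ll\beta^{-3}e^{\Lambda((\omega-1)^2-c_1)}$. This gives \eqref{eq-H2} once $16\eta^2\le c_1/2$.
\end{proof}

Since $X(h)\le h+1$, formula \eqref{eq-V2} shows that $u(h,n)=p(X(h))$. The Hardy--Ramanujan formula and Lemma \ref{lem-H} at $z=m$ therefore give
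\begin{equation}\label{eq-rough}
\log u(m,n)=\psi(m)+O(\log n)\qquad(0\le m\le h).
\end{equation}

\begin{lem}\label{lem-check}
There is an absolute constant $K$ such that, for large $n$, the sequence $a_j=u(j-h,n)$ satisfies the hypotheses of Theorem \ref{thm-crit} with $\ell=2h$ and $\gamma=1/2$.
\end{lem}

\begin{proof}
We index the sequence by $m=j-h$, and write $v(m)$ accordingly. By symmetry we may assume that $0\le m\le h-1$, so that $\rho_j=\rho$. Put $\mu=h^{1/2}\rho^{-3/2}$. Condition (1) amounts to $v(m)\gg\mu$. Direct differentiation gives
\begin{equation}\label{eq-psi}
-\psi''(z)=\frac{\pi(8n+1)}{8\sqrt6\,X(z)^{3/2}} .
\end{equation}
We shall take $K>8/\eta$.

Case 1: $\rho\le8/\eta$. Condition (2) is vacuous. On $(m-1,m+1)$ we have $0<X\ll h$, and so $-\psi''\gg h^{1/2}$. By \eqref{eq-rough},
\[
v(m)=2\psi(m)-\psi(m-1)-\psi(m+1)+O(\log n)\gg h^{1/2}\ge\mu .
\]

Case 2: $\rho>8/\eta$. By \eqref{eq-H1} and Cauchy's estimate, $H''=\psi''+O(\rho^{-2})=\psi''+o(\mu)$ for $|z-m|\le\eta\rho/2$. In view of \eqref{eq-size} and \eqref{eq-psi}, we have $|H''|\ll\mu$ on this disc and $-H''\gg\mu$ at its real points. A second use of Cauchy's estimate gives
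\begin{equation}\label{eq-Hs}
|H^{(s+2)}(x)|\ll s!\left(\frac4{\eta\rho}\right)^s\mu\qquad(s\ge0,\ |x-m|\le\eta\rho/4).
\end{equation}
Let $s\ge0$, and let $i$ be an integer with $m-\eta\rho/8\le i\le i+s\le m+\eta\rho/8$. By \eqref{eq-H2} and the mean value theorem for differences, there is a real $x$ with $|x-m|\le\eta\rho/4$ such that
\begin{equation}\label{eq-dv}
\Delta^sv(i)=-H^{(s+2)}(x)+O(2^se^{-c_0/\beta}).
\end{equation}
Since $(c_0\rho/4)^s/s!\le e^{c_0\rho/4}\le e^{c_0/(2\beta)}$, we have
\begin{equation}\label{eq-noise}
2^se^{-c_0/\beta}\le s!\left(\frac8{c_0\rho}\right)^se^{-c_0/(2\beta)} .
\end{equation}
Moreover $e^{-c_0/(2\beta)}=o(\mu)$, because $\mu\gg\beta$. Thus \eqref{eq-dv} with $s=0$ gives $v(m)\gg\mu$. For $s\ge1$, the relations \eqref{eq-Hs}--\eqref{eq-noise} give $|\Delta^sv(i)|\le s!(K/\rho)^sv(m)$ for a sufficiently large absolute $K$.
\end{proof}

The upper bounds come from the next lemma. We allow a small perturbation of the coefficients, which will be needed in Section \ref{sec-turan}.

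\begin{lem}\label{lem-zero}
Let $n\to\infty$ along some sequence, and let $b_n(m)>0$ satisfy $\log b_n(m)=\log u(m,n)+o(\sqrt n)$ uniformly for $|m|\le h$. If $\pi/\sqrt3<\varphi<\pi$, then $\sum_{|m|\le h}b_n(m)z^m$ has a zero in the sector $|\arg z|<\varphi$ for all large $n$ in the sequence.
\end{lem}

\begin{proof}
By \eqref{eq-rough}, $\log b_n(m)=\pi\sqrt{(2n-m^2)/3}+o(\sqrt n)$. Hence for real $w$,
\[
L_n(w):=\frac1{\sqrt{2n}}\log\sum_{|m|\le h}b_n(m)e^{mw}\longrightarrow\max_{|x|\le1}\left(\frac\pi{\sqrt3}\sqrt{1-x^2}+xw\right)=\sqrt{\frac{\pi^2}3+w^2}.
\]
Suppose that the sector contains no zero for infinitely many $n$. For these $n$, the function $L_n$ extends holomorphically to the strip $|\Im w|<\varphi$, where $\Re L_n(w)\le L_n(0)+|\Re w|$. As $L_n(0)$ is bounded, the Borel--Carath\'eodory inequality shows that the $L_n$ are locally uniformly bounded. By Vitali's theorem they converge to a holomorphic function $L$, and $L(w)^2=\pi^2/3+w^2$ throughout the strip. This is impossible, since the right side has a simple zero at $w=i\pi/\sqrt3$.
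\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
For large $n$, the positivity assertions follow from Lemma \ref{lem-check} and Theorem \ref{thm-crit}, because $2h\asymp\sqrt n$. After decreasing $c$, they are vacuous for the remaining $n$.

For the last assertion we use a theorem of Schoenberg \cite{Schoenberg}: if the positive sequence $a_0,\dots,a_\ell$ is $\PF_r$, then $\sum a_jz^j$ has no zeros in the sector $|\arg z|<\pi r/(\ell+r-1)$. For $\ell=2h\le2\sqrt{2n}$ and $r\ge4\sqrt n$, we have
\[
\frac{r}{\ell+r-1}\ge\frac4{4+2\sqrt2}>0.58>\frac1{\sqrt3}.
\]
For large $n$, the property $\PF_r$ would therefore contradict Lemma \ref{lem-zero} with $b_n(m)=u(m,n)$ and $\varphi=0.58\pi$.
\end{proof}

\section{Connection to the higher order Tur\'an inequalities}\label{sec-turan}

Here we deduce Corollary \ref{cor-sign} and Theorem \ref{thm-jensen}. Both rest on an exact count of sign changes, Lemma \ref{lem-count}. From it we derive Lemma \ref{lem-jensen}, which turns total positivity of a finite sequence into real-rootedness of its Jensen polynomials.

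For a nonzero real polynomial $Q$, let $S(Q)$ be the number of sign changes in its coefficients, and let $Z(Q)$ be the number of its positive zeros, counted with multiplicity. We recall three facts surrounding Descartes' rule of signs. First, $S(Q)\ge Z(Q)$. Second, equality holds if $Q$ has only real zeros. Third, $S((z-1)Q)\ge S(Q)+1$. In the next two lemmas, $R(z)=a_0+\dots+a_\ell z^\ell$ has positive coefficients.

\begin{lem}\label{lem-count}
If $\{a_j\}$ is $\PF_r$, and $Q\ne0$ is a real polynomial of degree less than $r$ with only real zeros, then $S(QR)=Z(Q)$.
\end{lem}

\begin{proof}
The coefficient vector of $QR$ is obtained from that of $Q$ by applying a submatrix of $(a_{i-j})$ with at most $r$ columns. All minors of this submatrix are nonnegative. Such a matrix does not increase the number of sign changes of a vector; see \cite[Chapter 5]{Karlin}. Hence $Z(Q)\le S(QR)\le S(Q)=Z(Q)$.
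\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-sign}]
For a suitable $c$, Theorem \ref{thm-main} shows that $\{u(m,n)\}_m$ is $\PF_{r+1}$. Apply Lemma \ref{lem-count} with $Q=(1-z)^r$.
\end{proof}

\begin{lem}\label{lem-jensen}
Let $d\ge1$. If $\{a_j\}$ is $\PF_{d+3}$, then $J(z)=\sum_{i=0}^d\binom dia_{j+i}z^i$ has only real zeros for every $-d\le j\le\ell$.
\end{lem}

\begin{proof}
Suppose that $J(\zeta)=0$ with $\zeta\notin\mathbb R$. Then $J$ is not a monomial, so $p=j+d$ satisfies $1\le p\le\ell+d-1$. The coefficient of $z^p$ in $(z+\zeta)^dR(z)$ equals $J(\zeta)=0$. Choose $\kappa\ne0$ so that the coefficient of $z^{p+1}$ in $\kappa(z+\zeta)^dR(z)$ has real part zero, and set
\[
Q(z)=\kappa(z+\zeta)^d+\bar\kappa(z+\bar\zeta)^d .
\]
The map $z\mapsto(z+\zeta)/(z+\bar\zeta)$ sends $\mathbb R\cup\{\infty\}$ bijectively onto the unit circle. Hence the real polynomial $Q$ has degree $d$ or $d-1$, and its zeros are real and simple.

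By construction, the coefficients of $z^p$ and $z^{p+1}$ in $QR$ vanish. So we can write
\[
QR=R_1+z^{p+2}R_2,\qquad\deg R_1\le p-1 .
\]
Here $R_1\ne0$ because $z^2$ does not divide $QR$, and $R_2\ne0$ because $\deg(QR)\ge\ell+d-1\ge p$. Every exponent in $(z-1)^2R_1$ is smaller than every exponent in $z^{p+2}(z-1)^2R_2$. It follows that
\[
S\big((z-1)^2QR\big)\ge\big(S(R_1)+2\big)+\big(S(R_2)+2\big)\ge S(QR)+3 .
\]
But Lemma \ref{lem-count} gives $S(QR)=Z(Q)$ and $S((z-1)^2QR)=Z(Q)+2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-jensen}]
Since $d+3\le4d$ for $d\ge1$, the first assertion follows from Theorem \ref{thm-main} and Lemma \ref{lem-jensen}.

If the second assertion were false, there would be a sequence of pairs $(n,d)$, with $n\to\infty$ and $d/\sqrt n\to\infty$, for which $J_n^{d,-\lfloor d/2\rfloor}$ has only real zeros. Up to a monomial factor, this polynomial is $\sum_{|m|\le h}b_n(m)z^m$, where
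\[
b_n(m)=u(m,n)\binom{d}{\lfloor d/2\rfloor+m}\binom{d}{\lfloor d/2\rfloor}^{-1}=u(m,n)\,e^{O(n/d)} .
\]
As $n/d=o(\sqrt n)$, Lemma \ref{lem-zero} yields a zero off the negative real axis. The coefficients are positive, so this zero is nonreal. This contradiction finishes the proof.
\end{proof}

\section{Comparison with $N(m,n)$ and $M(m,n)$}\label{sec-dyson}

It remains to prove Theorem \ref{thm-dyson}. We shall see that near the stated value of $m$, the function $v$ of Section \ref{sec-crit} is very small and has a strictly convex logarithm. The right side of \eqref{eq-evol} then outweighs $kv$ already for $k=2$.

Let $a_j$ denote $N(j,n)$ or $M(j,n)$, and put $e_k=k(3k-1)/2$ or $e_k=k(k-1)/2$ respectively. The generating functions of the rank and the crank give, for $j\ge0$ and $n\ge2$,
\begin{equation}\label{eq-NM}
a_j=\sum_{k\ge1}(-1)^{k-1}\big(p(n-kj-e_k)-p(n-kj-e_k-k)\big);
\end{equation}
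see \cite[(2.2) and (2.3)]{MS}. The first term of the Hardy--Ramanujan--Rademacher series \cite[Chapter 5]{Andrews-1976} gives $p(x)=T(x)(1+O(e^{-\sqrt x}))$ for large integers $x$, where
\[
T\left(x+\tfrac1{24}\right)=\frac{e^{\pi\sqrt{2x/3}}}{4\sqrt3\,x}\left(1-\frac1{\pi\sqrt{2x/3}}\right).
\]

\begin{proof}[Proof of Theorem \ref{thm-dyson}]
In this proof $\beta=\pi/\sqrt{6n}$, and $\zeta=\beta z-\log(1/\beta)$ is a rescaled variable. The point $z=m$ corresponds to $\zeta=O(\beta)$. Define
\[
\phi_k(z)=T(n-kz-e_k)-T(n-kz-e_k-k),\qquad F(z)=\sum_{k=1}^8(-1)^{k-1}\phi_k(z).
\]
For complex $x$ with $|x-n|\le2n/3$, we have $(\log T)'(x)=\pi/\sqrt{6x}+O(1/n)$. This implies
\begin{align}
\log\phi_1(z)&=\pi\sqrt{2(n-z)/3}-\tfrac32\log n+O(1)&&(|z|\le n/2),\label{eq-phi1}\\
\phi_k(z)&=k\beta^{k+1}e^{-k\zeta}\,T(n)(1+o(1))&&(|\zeta|\le1,\ k\le8).\label{eq-phik}
\end{align}
By \eqref{eq-phi1} and Cauchy's estimate, $(\log\phi_1)''(z)=-(3/\pi^2+o(1))\beta^3$ for $|\zeta|\le1$. By \eqref{eq-phik}, $\log F=\log\phi_1-2\beta e^{-\zeta}+o(\beta)$ on the same disc. Applying Cauchy's estimate again, we find that the holomorphic function $\tilde v(z)=2\log F(z)-\log F(z-1)-\log F(z+1)$ satisfies
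\begin{equation}\label{eq-vt}
\tilde v(z)=\beta^3\left(\frac3{\pi^2}+2e^{-\zeta}+o(1)\right)\qquad(|\zeta|\le1/2).
\end{equation}

Let $j=m+O(1)$ be an integer. The sum \eqref{eq-NM} has $O(1/\beta)$ nonzero terms with $k\ge9$, and each is at most $p(n-9j)\ll\beta^9T(n)$ in absolute value. Since $F(j)\asymp\beta^2T(n)$, we get $a_j=F(j)(1+O(\beta^6))$, and hence $v(j)=\tilde v(j)+O(\beta^6)$. Together with \eqref{eq-vt} and Cauchy's estimate, this yields
\begin{equation}\label{eq-three}
v(j)\asymp\beta^3,\qquad\Delta v(j)=-(2+o(1))\beta^4,\qquad\Delta^2\log v(j)=\left(\frac{6\pi^2}{(3+2\pi^2)^2}+o(1)\right)\beta^2 .
\end{equation}
In particular $D_2(j)=a_j^2(1-e^{-v(j)})>0$, and $\log D_2(j)=2\log a_j+\log v(j)+O(\beta^3)$. Therefore
\[
\log\frac{D_2(m)^2}{D_2(m-1)D_2(m+1)}=-\Delta^2\log v(m-1)+O(\beta^3)<0
\]
for large $n$. By \eqref{eq-DJ}, $D_3(m)<0$.

Finally, put $y_i=1-e^{-v(m+i)}$ for $i=1,2$. The discriminant of $\sum_{i=0}^3\binom3ia_{m+i}z^i$ is a positive multiple of
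\[
4y_1y_2-(y_1+y_2-y_1y_2)^2=-(y_1-y_2)^2+O(\beta^9)=-(4+o(1))\beta^8,
\]
by \eqref{eq-three}. It is negative for large $n$, so the cubic has a nonreal zero.
\end{proof}

\section{Concluding Remarks}\label{sec-end}

For large $n$, let $r(n)$ be the largest $r$ such that $\{u(m,n)\}_m$ is $\PF_r$. Letting $\varphi$ tend to $\pi/\sqrt3$ in the proof of Theorem \ref{thm-main}, we obtain
\[
0<\liminf_{n\to\infty}\frac{r(n)}{\sqrt n}\le\limsup_{n\to\infty}\frac{r(n)}{\sqrt n}\le\sqrt2+\sqrt6 .
\]

\begin{conj}
The limit of $r(n)/\sqrt n$ as $n\to\infty$ exists.
\end{conj}

Our argument follows the recurrence \eqref{eq-evol} only while $v_k$ remains close to $kv$. Finding the limit would seem to require a description of $v_k$ beyond that range. It would also be of interest to have a combinatorial interpretation of the determinants in \eqref{eq-main}, in the spirit of the injections in \cite{Zang}. By Theorem \ref{thm-main}, any such interpretation must make use of an upper bound on $k/\sqrt n$.

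\end{document}
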